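\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Almost greedy bases with prescribed conditionality]
{A short construction of almost greedy bases with prescribed conditionality
in $\ell_p$ and in the Lindenstrauss spaces, $0<p\le 1$}
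\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena and Wojtaszczyk proved that, for $0<p\le 1$, both $\ell_p$ and
the Lindenstrauss space $\XX_p$ have almost greedy Schauder bases whose
conditionality constants grow as $\phi^{1/p}(\log m)$, for any unbounded
increasing concave function $\phi$ vanishing at the origin. We give a short,
elementary and self-contained proof. Vectors are represented by sequences of
step functions on $[0,1)$. At each point, a greedy sum is then a partial sum
minus an error bounded by a geometric series. The growth of the conditionality
constants is prescribed by skipping generations of dyadic intervals, and the
basis of $\ell_p$ is a subsequence of the basis of $\XX_p$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The greedy algorithm, whose systematic study in Banach spaces goes back to
Konyagin and Temlyakov \cite{KT}, approximates a vector by the largest terms of
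its expansion in a basis. It can work well even when the basis is conditional.
This is of particular interest in $\ell_p$ for $0<p\le 1$, where all normalized
unconditional bases are equivalent \cite{LP,Kalton1977}.

We first recall the notions involved. Let $\BB=(\yy_n)$ be a semi-normalized
Schauder basis of a quasi-Banach space $\YY$, with coordinate functionals
$(\yy_n^*)$. For a finite set $A$ of indices put
$S_Af=\sum_{n\in A}\yy_n^*(f)\yy_n$. We call $A$ a \emph{greedy set} of $f$ if
$|\yy_n^*(f)|\ge|\yy_k^*(f)|$ for all $n\in A$ and $k\notin A$. The basis is
\emph{quasi-greedy} if $\|S_Af\|\le C\|f\|$ for some constant $C$, all $f$, and
all greedy sets $A$ of $f$. It is \emph{almost greedy} with constant $C$ if
\[
\|f-S_Af\|\le C\|f-S_Bf\|
\]
whenever $A$ is a greedy set of $f$ and $\#B\le\#A$. Its \emph{conditionality
constants} are
\[
k_m=k_m[\BB,\YY]=\sup_{\#A\le m}\|S_A\|,\quad m\in\NN.
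\]

Dilworth and Mitra \cite{DM} obtained a conditional quasi-greedy basis of
$\ell_1$ from a basic sequence of Lindenstrauss \cite{Lin}. Albiac, Ansorena and
Wojtaszczyk \cite{AAW} extended this example to $p<1$. They attached to each
sequence $\delta$ of integers larger than one a subspace $\XX_p(\delta)$ of
$\ell_p$, and wrote $\XX_p$ for the common isomorphism class of these spaces.
For definiteness we take the representative
\begin{equation}\label{eq:Xp}
\XX_p=\bigl[\ee_k-2^{-1/p}(\ee_{2k}+\ee_{2k+1})\colon k\in\NN\bigr]
\subseteq\ell_p.
\end{equation}
Their main result \cite[Theorem 6.9]{AAW} states that, for every unbounded
increasing concave function $\phi$ with $\phi(0)=0$, each of the spaces $\ell_p$
and $\XX_p$ has an almost greedy Schauder basis with
\[
k_m\approx\phi^{1/p}(\log m),\quad m\ge 2.
\]
The purpose of this note is to give a simpler proof of that result
(Theorem~\ref{thm:main}).

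Almost greedy bases can also be built by the method of Dilworth, Kalton and
Kutzarova \cite{DKK}, which was developed in \cite{AADK} and extended to some
nonlocally convex spaces in \cite{AABW2,AAB}. That method needs bounded averaging
projections, which $\ell_p$ lacks when $p<1$. As far as we know, the proof in
\cite{AAW} has been the only one of the full statement. It runs through a
detailed study of the matrix of the dual basis and an asymptotic construction of
$\delta$ from $\phi$. It then reaches $\ell_p$ through Banach--Mazur estimates
and infinite direct sums, and $\XX_p$ through a theorem of Kalton
\cite{Kalton1984} on kernels of quotient maps.

Our bases are still of Lindenstrauss type, and we keep from \cite{AAW} the
identification of $\ell_p$ with a sum of spaces of step functions. The
simplification comes from three changes. First, we describe a vector by the
\emph{partial sums} of its step functions. Coordinate projections then act
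pointwise, and quasi-greediness becomes an inequality for a single scalar
sequence. Second, we use only dyadic intervals and retain the generations
$r_n=\max\{r\colon\phi(r)\le n\}$. All that is needed about these numbers is
$r_{k+n}\ge r_k+r_n$. Third, one explicit splitting identifies both spaces, so
that a single basis and one of its subsequences settle the two cases together.

Section~\ref{sec:model} sets up the model and the splitting,
Section~\ref{sec:bases} shows that the bases are almost greedy, and
Section~\ref{sec:cond} estimates their conditionality. The theorem is proved in
Section~\ref{sec:main}; its proof uses no result from the literature.
Section~\ref{sec:delta} is a supplement on which the theorem does not depend.
There we recover the estimates of \cite{AAW} for the natural bases of the spaces
$\XX_p(\delta)$, and the fact that these spaces are all isomorphic.

\subsection*{Notation and Terminology}
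We fix $0<p\le1$. Scalars may be real or complex, and the inequality
$|a+b|^p\le|a|^p+|b|^p$ is used without comment. We write
$\NN_0=\NN\cup\{0\}$, $\#A$ for the cardinality of a set, $|I|$ for the length
of an interval, $\Ind_E$ for an indicator function, and $\|\cdot\|_p$ for the
quasi-norm of $L_p=L_p[0,1)$. Square brackets denote closed linear spans,
$\simeq$ denotes isomorphism, and $\approx$ denotes equality up to
multiplicative constants independent of $m$. Every sequence indexed by $\NN_0$
is given the value $0$ at the index $-1$, unless stated otherwise. Results of
\cite{AAW} are numbered as in its arXiv version.

\section{A model for the Lindenstrauss spaces}\label{sec:model}
\noindent
For a scalar sequence $u=(u_n)_{n\ge0}$ put
\[
v(u)=\sum_{n\ge0}|u_n-u_{n-1}|^p.
\]
The functional $v$ is subadditive, and for every $b\in\NN_0$,
\begin{equation}\label{eq:v}
|u_b|^p\le v(u),\qquad v(\Ind_{[0,b]}u)\le 2v(u),\qquad
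v(u)\le 2\sum_{n\ge0}|u_n|^p.
\end{equation}
The first inequality follows by telescoping. The second follows from the first,
because cutting $u$ after the index $b$ creates only one new jump, of size
$|u_b|$. The third is immediate.

By a \emph{filtration} we mean a sequence $\DD=(\DD_n)_{n\ge0}$ of finite
partitions of $[0,1)$ into half-open intervals such that each $J\in\DD_{n+1}$
lies in some $I\in\DD_n$ with $|J|\le|I|/2$. The intervals of $\DD_n$ are said
to have \emph{level} $n$. The \emph{dyadic filtration}
$\Delta=(\Delta_r)_{r\ge0}$ consists of the partitions into $2^r$ equal
intervals. If $M=\{m_0<m_1<\cdots\}\subseteq\NN_0$, then
$\DD^M=(\DD_{m_k})_{k\ge0}$ is again a filtration.

Let $\VV_n\subseteq L_p$ be the space of functions that are constant on each
interval of $\DD_n$. It is isometric to $\ell_p^{\#\DD_n}$, with unit vectors
$\ee_I=|I|^{-1/p}\Ind_I$, $I\in\DD_n$. Let $\WW(\DD)$ be the space of sequences
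$f=(f_n)_{n\ge0}$ with $f_n\in\VV_n$ and
\begin{equation}\label{eq:norm}
\|f\|^p:=\sum_{n\ge0}\|f_n-f_{n-1}\|_p^p=\int_0^1v(f(t))\,dt<\infty,
\end{equation}
where $f(t)=(f_n(t))_{n\ge0}$. Taking differences of consecutive terms maps
$\WW(\DD)$ isometrically onto $(\bigoplus_n\VV_n)_p=\ell_p$. Let $\XX(\DD)$ be
the closure in $\WW(\DD)$ of the \emph{finite} sequences, that is, of those with
only finitely many nonzero terms.

For $I\in\DD_n$ let $\xx_I$ be the sequence whose $n$th term is $\ee_I$ and
whose other terms vanish. Let $\xx_I^*(f)$ be $|I|^{1/p}$ times the value of
$f_n$ on $I$. These vectors and functionals are biorthogonal, the linear span of
the $\xx_I$ is the space of finite sequences, and
\begin{equation}\label{eq:coef}
\|\xx_I\|^p=2,\qquad |\xx_I^*(f)|^p=\int_I|f_n|^p\le\|f\|^p.
\end{equation}
We list the intervals level by level, from left to right within each level, and
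denote by $\XB(\DD)$ the resulting sequence $(\xx_I)$. The above isometry sends
$\xx_I$, $I\in\DD_n$, to the vector
\begin{equation}\label{eq:Lin}
\ee_I-\sum_{J\in\DD_{n+1},\,J\subseteq I}(|J|/|I|)^{1/p}\,\ee_J
\end{equation}
of $\ell_p$. In particular, $\XX(\Delta)$ is isometric to the space $\XX_p$ of
\eqref{eq:Xp}.

\begin{lemma}\label{lem:split}
Let $\DD$ be a filtration and let $M\subseteq\NN_0$ be infinite with infinite
complement. Put $\KK=[\xx_I\colon I\in\DD_n,\ n\notin M]$. Then
\[
\KK\simeq\ell_p\quad\text{and}\quad \XX(\DD)\simeq\XX(\DD^M)\oplus\ell_p.
\]
\end{lemma}

\begin{proof}
Write $M=\{m_0<m_1<\cdots\}$ and $m_{-1}=-1$. The finite sequences $f$ with
$f_{m_k}=0$ for all $k$ are dense in $\KK$. For such $f$ let
$Df=(f_n-f_{n-1})_{n\notin M}$, an element of
$(\bigoplus_{n\notin M}\VV_n)_p=\ell_p$. The omitted differences satisfy
\[
\|f_{m_k}-f_{m_k-1}\|_p^p=\|f_{m_k-1}-f_{m_{k-1}}\|_p^p
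\le\sum_{m_{k-1}<n<m_k}\|f_n-f_{n-1}\|_p^p,
\]
so $\|Df\|^p\le\|f\|^p\le2\|Df\|^p$. Every finitely supported
$(h_n)_{n\notin M}$ is of the form $Df$: take $f_n=\sum_{m_{k-1}<i\le n}h_i$ for
$m_{k-1}<n<m_k$. Hence $D$ extends to an isomorphism of $\KK$ onto $\ell_p$.

The restriction $Rf=(f_{m_k})_{k\ge0}$ is a contraction from $\XX(\DD)$ to
$\XX(\DD^M)$. In the other direction, put $(Ug)_n=g_k$ for $m_k\le n<m_{k+1}$,
and $(Ug)_n=0$ for $n<m_0$. Then $U$ is an isometry and $RU=\Id$. Moreover $R$
vanishes on $\KK$, while $\Id-UR$ maps finite sequences, and hence all of
$\XX(\DD)$, into $\KK$. So $UR$ is a projection with kernel $\KK$ and range
isometric to $\XX(\DD^M)$.
\end{proof}

\section{Bases in the spaces $\XX(\DD)$}\label{sec:bases}
\noindent
Fix a filtration $\DD$. For $t\in[0,1)$ let $I_n(t)$ be the interval of $\DD_n$
containing $t$. For a finite set $A$ of intervals of $\DD$ put
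$A(t)=\{n\colon I_n(t)\in A\}$. The coordinate projections act pointwise:
\begin{equation}\label{eq:pointwise}
(S_Af)(t)=\Ind_{A(t)}\,f(t).
\end{equation}

\subsection{Quasi-greediness}
The next lemma is the heart of the argument.

\begin{lemma}\label{lem:greedy}
Let $f\in\XX(\DD)$, $\tau\ge0$, and let $A$ be a finite set such that
$|\xx_I^*(f)|\ge\tau$ for $I\in A$ and $|\xx_I^*(f)|\le\tau$ for $I\notin A$.
Then
\[
\|S_Af\|^p\le4\|f\|^p\quad\text{and}\quad\tau^p\,\#A\le2\|f\|^p.
\]
\end{lemma}

\begin{proof}
Fix $t$, and write $u=f(t)$, $E=A(t)$ and $w_n=1/|I_n(t)|$. By hypothesis,
$|u_n|^p\ge\tau^pw_n$ for $n\in E$ and $|u_n|^p\le\tau^pw_n$ for $n\notin E$.
Suppose that $E\ne\emptyset$ and let $b=\max E$. Since $w_{n+1}\ge2w_n$,
\[
\tau^p\sum_{n<b}w_n\le\tau^pw_b\le|u_b|^p\le v(u).
\]
Now $\Ind_Eu=\Ind_{[0,b]}u-\Ind_{[0,b)\setminus E}\,u$, so \eqref{eq:v} gives
\[
v(\Ind_Eu)\le2v(u)+2\tau^p\sum_{n<b}w_n\le4v(u).
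\]
We also have $\tau^p\sum_{n\in E}w_n\le2v(u)$. Both estimates are trivial if
$E=\emptyset$. Integrate them in $t$, using \eqref{eq:norm},
\eqref{eq:pointwise} and
\[
\int_0^1\sum_{n\in A(t)}\frac{dt}{|I_n(t)|}
=\sum_{I\in A}\int_I\frac{dt}{|I|}=\#A.\qedhere
\]
\end{proof}

\subsection{Almost greediness}
The passage to almost greediness is the usual argument of Dilworth, Kalton,
Kutzarova and Temlyakov \cite{DKKT} (see \cite{AABW} for quasi-Banach spaces).
With Lemma~\ref{lem:greedy} at hand it is short enough to include.

\begin{proposition}\label{prop:AG}
The sequence $\XB(\DD)$ is a Schauder basis of $\XX(\DD)$, and it is almost
greedy with constant $9^{1/p}$.
\end{proposition}

\begin{proof}
If $A$ is an initial segment of our list of intervals, then each $A(t)$ is an
initial segment of $\NN_0$. Hence $\|S_A\|^p\le2$ by \eqref{eq:v} and
\eqref{eq:pointwise}. Since the span of $\XB(\DD)$ is dense, it is a Schauder
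basis.

Let $A\neq\emptyset$ be a greedy set of $f$ and let $\#B\le\#A$. Put
$\tau=\min_{I\in A}|\xx_I^*(f)|$ and $g=f-S_Bf$. Lemma~\ref{lem:greedy} applies
to $g$, $\tau$ and $A\setminus B$. It gives
$\|S_{A\setminus B}\,g\|^p\le4\|g\|^p$ and, together with \eqref{eq:coef},
\[
\|S_{B\setminus A}f\|^p\le2\tau^p\,\#(B\setminus A)
\le2\tau^p\,\#(A\setminus B)\le4\|g\|^p.
\]
As $f-S_Af=g-S_{A\setminus B}\,g+S_{B\setminus A}f$, we get
$\|f-S_Af\|^p\le9\|g\|^p$.
\end{proof}

\section{Conditionality estimates}\label{sec:cond}
\noindent
We now show that $k_m^p$ is governed by the number of levels needed to shrink an
interval by the factor $m$. As in \cite[Lemma 5.6]{AAW}, the upper estimate is
obtained by summing the $p$th powers of the coefficients.

\begin{lemma}\label{lem:upper}
Let $m,N\in\NN$. Suppose that $|J|\le|I|/m$ whenever $k\ge0$, $I\in\DD_k$,
$J\in\DD_{k+N}$ and $J\subseteq I$. Then
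\[
k_m^p[\XB(\DD),\XX(\DD)]\le2(N+1).
\]
\end{lemma}

\begin{proof}
Let $\#A\le m$, $f\in\XX(\DD)$ and $h_k=f_k-f_{k-1}$. Since
$f_n=\sum_{k\le n}h_k$, \eqref{eq:coef} yields
\[
\|S_Af\|^p\le2\sum_{J\in A}|\xx_J^*(f)|^p
\le2\sum_{k\ge0}\ \sum_{n\ge k}\ \sum_{J\in A\cap\DD_n}\int_J|h_k|^p.
\]
Fix $k$. Each of the $N$ levels $n=k,\dots,k+N-1$ contributes at most
$\|h_k\|_p^p$, because its intervals are disjoint. An interval $J$ of level at
least $k+N$ occupies at most the fraction $1/m$ of an interval on which $h_k$ is
constant. So it contributes at most $\|h_k\|_p^p/m$, and $A$ contains at most
$m$ such intervals. Therefore
$\|S_Af\|^p\le2(N+1)\sum_k\|h_k\|_p^p=2(N+1)\|f\|^p$.
\end{proof}

For the lower estimate we use the familiar test vectors of the Lindenstrauss
basis (cf.\ \cite{DM,GHO}). In our model they are made of constant functions.

\begin{lemma}\label{lem:lower}
Let $a\in\NN_0$, $L\in\NN$ and $F=\DD_a\cup\dots\cup\DD_{a+2L-2}$. There are a
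nonzero $f\in[\xx_I\colon I\in F]$ and a set $A\subseteq F$ with
$\|S_Af\|^p=L\|f\|^p$.
\end{lemma}

\begin{proof}
Let $f_n=1$ for $a\le n\le a+2L-2$ and $f_n=0$ otherwise, and let
$A=\DD_a\cup\DD_{a+2}\cup\dots\cup\DD_{a+2L-2}$. Counting jumps, $\|f\|^p=2$ and
$\|S_Af\|^p=2L$.
\end{proof}

\section{Non-equivalent almost greedy bases in $\ell_p$ and $\XX_p$}
\label{sec:main}

\begin{theorem}[{\cite[Theorem 6.9]{AAW}}]\label{thm:main}
Let $0<p\le1$ and let $\YY$ be $\ell_p$ or $\XX_p$. For every unbounded
increasing concave function $\phi\colon[0,\infty)\to[0,\infty)$ with
$\phi(0)=0$, the space $\YY$ has an almost greedy Schauder basis $\BB$ with
\[
k_m[\BB,\YY]\approx\phi^{1/p}(\log m),\quad m\ge2.
\]
\end{theorem}

\begin{proof}
We may assume that $\phi(1)=1$. Define
\[
r_n=\max\{r\in\NN_0\colon\phi(r)\le n\},\quad n\in\NN_0.
\]
Being concave with $\phi(0)=0$, the function $\phi$ is subadditive. Thus
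$\phi(r_k+r_n)\le k+n$, that is,
\begin{equation}\label{eq:super}
r_{k+n}\ge r_k+r_n.
\end{equation}
Since $r_1\ge1$, the sequence $(r_n)$ is strictly increasing, and
$\DD=(\Delta_{r_n})_{n\ge0}$ is a filtration.

\emph{The bases.} Let $M=\{2^j\colon j\ge0\}$. Let $\BB_1=\XB(\DD)$, and let
$\BB_2$ be the subsequence of $\BB_1$ obtained by deleting the levels in $M$. By
Proposition~\ref{prop:AG}, $\BB_1$ is an almost greedy Schauder basis of its
closed span. Hence so is its subsequence $\BB_2$, and
$k_m[\BB_2]\le k_m[\BB_1]$.

\emph{The spaces.} Lemma~\ref{lem:split} gives $[\BB_2]\simeq\ell_p$. The set
$M'=\{r_n\colon n\in M\}$ is infinite with infinite complement, and
$\DD^M=\Delta^{M'}$. Applying the same lemma to $\DD$ and to $\Delta$,
\[
[\BB_1]=\XX(\DD)\simeq\XX(\Delta^{M'})\oplus\ell_p\simeq\XX(\Delta)\simeq\XX_p.
\]

\emph{The constants.} Given $m\ge2$, put $s=\lceil\log_2m\rceil$ and
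$N=\lceil\phi(s)\rceil$. Then $r_{N-1}<s\le r_N$, so that
\begin{equation}\label{eq:N}
2^{r_{N-1}}<m\le2^{r_N}.
\end{equation}
By \eqref{eq:super} and \eqref{eq:N}, descending $N$ levels in $\DD$ divides
lengths by at least $m$. Lemma~\ref{lem:upper} gives
$k_m^p[\BB_1]\le2(N+1)\le4N$.

We claim that $k_m^p[\BB_2]\ge N/8$. This is trivial for $N\le4$. Otherwise
choose $j\ge1$ with $2^{j+1}<N\le2^{j+2}$. The levels $n$ with $2^j<n<2^{j+1}$
are all present in $\BB_2$, and they contain at most
\[
\sum_{n<N-1}2^{r_n}<2^{r_{N-1}}<m
\]
intervals. Lemma~\ref{lem:lower} with $a=2^j+1$ and $L=2^{j-1}\ge N/8$ proves
the claim.

Finally, $\log m\le s\le3\log m$ and $\phi(s)\le N\le2\phi(s)$, whence
$\phi(\log m)\le N\le6\phi(\log m)$. Altogether,
\[
\tfrac18\,\phi(\log m)\le k_m^p[\BB_2]\le k_m^p[\BB_1]\le24\,\phi(\log m).
\]
It remains to carry $\BB_1$ to $\XX_p$ and $\BB_2$ to $\ell_p$ by isomorphisms.
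\end{proof}

\begin{remark}
The unboundedness of $\phi$ is implicit in \cite{AAW}, where $\phi$ is inverted
on the half-line. For bounded $\phi$ the conclusion asks for an unconditional
basis. In $\ell_p$ the unit vector system then does the job, whereas $\XX_p$ has
no unconditional basis \cite[Theorem 3.28(g)]{AAW}.
\end{remark}

We also recover \cite[Corollaries 6.10 and 6.11]{AAW}. For $\ell_1$ the second
assertion below goes back to \cite{DHK}.

\begin{corollary}
For every $0<a\le1/p$, both $\ell_p$ and $\XX_p$ have an almost greedy Schauder
basis with $k_m\approx(\log m)^a$ for $m\ge2$. Hence each of these spaces has a
continuum of almost greedy bases, no two of which are equivalent up to a
permutation.
\end{corollary}

\begin{proof}
Take $\phi(x)=x^{ap}$. The order of growth of $(k_m)$ is unchanged by
isomorphisms and permutations.
\end{proof}

\section{The Lindenstrauss $p$-bases}\label{sec:delta}
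\noindent
Let $\delta=(d_k)_{k\ge1}$ be a sequence of integers with $d_k\ge2$. Build a
filtration $\DD(\delta)$ by starting from $I_1=[0,1)$ and cutting the $k$th
interval $I_k$ of the list into $d_k$ equal parts. By \eqref{eq:Lin},
$\XB(\DD(\delta))$ is the Lindenstrauss $p$-basis of the space $\XX_p(\delta)$
of \cite{AAW}. So Proposition~\ref{prop:AG} shows that all these bases are
almost greedy.

Let $\Gamma(m)$ be the level of $I_m$. Let $\widetilde k_m\le k_m$ be the
supremum of $\|S_Af\|$ over all finite sets $A$ and all $f$ with $\|f\|\le1$ in
the span of the first $m$ basis vectors. The lemmas of Section~\ref{sec:cond}
also give \cite[Theorem 5.10]{AAW}.

\begin{proposition}
If $\delta$ is non-decreasing, the basis $\XB(\DD(\delta))$ satisfies
\[
\Gamma(m)/2\le\widetilde k_m^p\le k_m^p\le2\Gamma(m)+4,\quad m\ge2.
\]
\end{proposition}

\begin{proof}
Let $n=\Gamma(m)\ge1$. The levels $0,\dots,n-1$ precede $I_m$, so
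Lemma~\ref{lem:lower} with $a=0$ and $L=\lceil n/2\rceil$ gives the first
inequality.

Let $c_i$ be the number of parts into which the first interval of level $i$ is
cut. Every interval of level $i$ is cut into at least $c_i$ and at most
$c_{i+1}$ parts. Hence
\[
m\le\sum_{i\le n}\#\DD_i\le2\,\#\DD_n\le c_0c_1\cdots c_n.
\]
Descending $n+1$ levels from level $k$ divides lengths by at least
$c_k\cdots c_{k+n}\ge c_0\cdots c_n\ge m$. Apply Lemma~\ref{lem:upper} with
$N=n+1$.
\end{proof}

Lastly, the choice of the representative \eqref{eq:Xp} is immaterial
(cf.\ \cite[Theorem 3.28(a)]{AAW}). This is an instance of the uniqueness of
kernels due to Lindenstrauss and Rosenthal \cite{LR} for $p=1$ and to Kalton
\cite{Kalton1984} for $p<1$. We include the standard pull-back argument.

\begin{proposition}
For any two filtrations $\DD$ and $\DD'$ we have $\XX(\DD)\simeq\XX(\DD')$. In
particular, $\XX_p(\delta)\simeq\XX_p$ for every $\delta$.
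\end{proposition}

\begin{proof}
The formula $Qf=\lim_nf_n$ defines a contraction $Q\colon\WW(\DD)\to L_p$ that
vanishes on $\XX(\DD)$. Conversely, if $Qf=0$, then
\[
\|f-(f_0,\dots,f_{b-1},0,\dots)\|^p
=\|f_b\|_p^p+\sum_{n>b}\|f_n-f_{n-1}\|_p^p\to0
\]
as $b\to\infty$. So $\ker Q=\XX(\DD)$. Given $h\in L_p$, choose
$n_1<n_2<\cdots$ and $g_i\in\VV_{n_i}$ with $\|h-g_i\|_p^p\le2^{-i}$. Put
$f_n=g_i$ for $n_i\le n<n_{i+1}$ and $f_n=0$ for $n<n_1$. Then $f\in\WW(\DD)$
and $Qf=h$, so $Q$ is onto.

Let $Q'$ be the corresponding map for $\DD'$. By the open mapping theorem, the
images under $Q$ of the unit vectors of $\WW(\DD)\simeq\ell_p$ have uniformly
bounded preimages under $Q'$. These define a bounded operator
$T\colon\WW(\DD)\to\WW(\DD')$ with $Q'T=Q$. The map $(f,f')\mapsto(f,f'-Tf)$ is
an isomorphism from $\{(f,f')\colon Qf=Q'f'\}$ onto $\WW(\DD)\oplus\XX(\DD')$.
By symmetry, the former space is also isomorphic to $\XX(\DD)\oplus\WW(\DD')$.
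Thus $\ell_p\oplus\XX(\DD')\simeq\XX(\DD)\oplus\ell_p$. By
Lemma~\ref{lem:split} and $\ell_p\oplus\ell_p\simeq\ell_p$, both $\XX(\DD)$ and
$\XX(\DD')$ absorb the summand $\ell_p$.
\end{proof}

\end{document}
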